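# Analytic excitation spectrum of large self-bound dipolar droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the low-energy collective excitations of a self-bound dipolar droplet in the limit of large atom number $N$, for every angular momentum projection $m$. The axial ($m=0$) modes obey a fourth-order equation that factorizes into two Mathieu equations. Their frequencies have universal ratios and fall as $N^{-4/7}(\ln N)^{-3/14}$. The $m=1$ modes are string waves, and the $m\ge2$ modes form evenly spaced ladders with a common spacing. All prefactors are determined. In a harmonic trap we obtain the trap-dominated axial spectrum in closed form and bracket the trap frequency at which a single droplet becomes unstable.

---

When the dipole-dipole interaction (DDI) in a Bose-Einstein condensate exceeds the contact repulsion, quantum fluctuations can stabilize a dilute liquid. Droplets of this liquid have been produced with dysprosium and erbium [1,2]. They are filaments aligned with the dipoles, and they become more slender as they grow. The capillary theory of spherical quantum droplets [3,4], whose frequencies scale as $N^{-1/2}$, therefore does not apply to them.

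Baillie, Wilson and Blakie obtained the spectrum by numerically solving the Bogoliubov-de Gennes (BdG) equations [5]. They found ladders of bound modes labelled by $m$, and an $m=0$ branch with no linear part. Pal *et al.* reproduced these bands with a numerically solved infinite filament, whose linear density is taken from a finite-droplet calculation [6]. That filament is unstable at long wavelengths, and they left open whether the instability ever appears in a sufficiently large droplet. Gaussian approximations and sum rules give estimates for a few individual modes [7–10].

Here we derive the large-$N$ form of all the low-lying ladders, with no numerical ground state and no fitted parameter. The static energy we start from is known from the theory of needle-shaped magnetic domains [11,12], and our contribution is the dynamics. The reduction of the BdG problem is an asymptotic expansion, for which we give the orders of the neglected terms but not rigorous error bounds. We check it against an inequality that we prove for the full BdG problem.

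*Formalism*— We use the extended Gross-Pitaevskii theory of Ref. [5]. Atoms of mass $M$, polarized along $z$, have contact coupling $g_s$ and DDI coupling $g_{dd}>g_s$. The fluctuation energy density is $\frac25\gamma_{\rm QF}n^{5/2}$, where $n=|\psi|^2$. The interaction in momentum space is $-g+Gk_z^2/k^2$, with $g=g_{dd}-g_s$ and $G=3g_{dd}$. The couplings are held fixed as $N\to\infty$.

The bulk liquid has density $n_0=(5g/6\gamma_{\rm QF})^2$ and chemical potential $\mu_\infty=-gn_0/6$. The energy separates into nonnegative parts,

$$E-\mu_\infty N=T+\int d\mathbf x\,W+E_d,\qquad E_d=\frac G2\int\frac{d\mathbf k}{(2\pi)^3}\frac{k_z^2}{k^2}|\tilde n|^2. \tag{1}$$

Here $T$ is the kinetic energy and $W=|\mu_\infty|n_0t^2(1-t)^2(1+2t)$, with $t=\sqrt{n/n_0}$. A wall parallel to $z$ has width $\xi=\hbar/\sqrt{2M|\mu_\infty|}$ and surface tension (cf. [3])

$$\sigma=2n_0|\mu_\infty|\xi\int_0^1 t(1-t)\sqrt{1+2t}\,dt=\frac{6(1+\sqrt3)}{35}\,n_0|\mu_\infty|\xi . \tag{2}$$

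The results depend on one length and one speed,

$$\ell=\frac{\sigma}{Gn_0^2},\qquad v=\sqrt{\frac{Gn_0}{2M}} . \tag{3}$$

The BdG modes are the small oscillations of an irrotational fluid with energy (1). Consider a droplet of radius $R\gg\xi$ and half-length $L\gg R$. Pressures of order $\sigma/R$ change its density by a fraction $O(\xi/R)$. The modes found below have $(\omega R/c_s)^2\lesssim\xi/R$, where $c_s=\sqrt{gn_0/4M}$ is the slowest bulk sound speed. To leading order the droplet is thus an incompressible liquid with a sharp surface $\rho=P(\varphi,z)$ and cross-sectional area $A(z)$.

The term $E_d$ is the Coulomb energy of the charge $\partial_zn$, which amounts to $n_0q$ per unit $\varphi$ and $z$, with $q=P\partial_zP$. After a Fourier transform in $z$ the Coulomb kernel is $K_0(|k||\boldsymbol\rho_1-\boldsymbol\rho_2|)/2\pi$. Expanding it at small argument gives

$$E_d=\frac{Gn_0^2}{4\pi}\left[\int\frac{dk}{2\pi}|k\tilde A|^2\ln\frac{2e^{-\gamma_E}}{|k|R}-\int dz\,J\right],\qquad J=\iint d\varphi_1d\varphi_2\,q_1q_2\ln\frac{|\boldsymbol\rho_1-\boldsymbol\rho_2|}{R}, \tag{4}$$

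where $\gamma_E$ is Euler's constant. Corrections are smaller by a power of $R/L$.

For a circular section, $A=\pi r^2(z)$, a large logarithm $\Lambda=\ln(L/R)+O(1)$ dominates Eq. (4). Up to relative corrections $O(1/\Lambda)$,

$$E-\mu_\infty N=\int dz\left[2\pi\sigma r+\frac\kappa2A'^2\right],\qquad \kappa=\frac{Gn_0^2\Lambda}{2\pi}, \tag{5}$$

with primes denoting $\partial_z$. This is the needle energy of Refs. [11,12].

The expansion fails in the tips, where $r\lesssim\xi$. These hold a vanishing fraction of the atoms and energy, and we assume that they follow the slow motion adiabatically. Number and momentum conservation then require that the mass flux and axial force vanish at each tip.

*Self-bound droplets*— Define $\mathcal N=16N/(5\pi^2n_0\ell^3)$ and

$$R=\ell\,\mathcal N^{2/7}(2\Lambda)^{-1/7},\qquad Z=\frac{4L}{\pi}=\ell\,\mathcal N^{3/7}(2\Lambda)^{2/7},\qquad \Lambda=\ln\frac ZR . \tag{6}$$

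Our main result is that, for fixed $m$ and $j$ as $N\to\infty$,

$$\omega_{0j}\simeq\nu_j\sqrt\Lambda\,\frac{vR}{Z^2}\ \propto\ N^{-4/7}(\ln N)^{-3/14}, \tag{7}$$

$$\omega_{1j}\simeq\beta_j\frac vZ\ \propto\ N^{-3/7}(\ln N)^{-2/7}, \tag{8}$$

$$\omega_{mj}\simeq\left[2\sqrt{\Lambda m(m^2-1)}+\sqrt3\left(j+\tfrac12\right)\right]\frac vZ,\qquad m\ge2 . \tag{9}$$

The relative corrections are $O(1/\Lambda)$. Here $j=0,1,\dots$, and $\nu_0=\beta_0=0$ are the translations. The other constants are pure numbers fixed by Eqs. (17) and (19) below. The first are (Appendix A)

$$\nu_1\approx11.6,\qquad \nu_2\approx26.4,\qquad \beta_1\approx2.89,\qquad \beta_2\approx5.0 .$$

Since $-\mu\to|\mu_\infty|$, each of these modes is bound at sufficiently large $N$.

To derive Eq. (7), displace each slice from $z$ to $z+s(z)$, so that its area becomes $A/(1+s')$. The flow energy is $\frac12Mn_0\int A\dot s^2dz$, the radial contribution being smaller by $(R/L)^2$. The energy (5) becomes

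$$\int dz\left\{2\pi\sigma r\sqrt{1+s'}+\frac{\kappa}{2(1+s')}\left[\left(\frac{A}{1+s'}\right)'\right]^2\right\}.$$

Expanding to second order and integrating by parts gives

$$\delta E=\int dz\,Fs'+\frac12\int dz\left[\kappa A^2s''^2+\left(\tfrac72\pi\sigma r-4F\right)s'^2\right], \tag{10}$$

where the axial tension is

$$F=\pi\sigma r+\kappa\left(AA''-\tfrac12A'^2\right)=\pi\sigma r+2\pi^2\kappa r^3r''. \tag{11}$$

A free droplet at rest has $F=0$, that is, $r''=-\ell/\Lambda r^2$. This is the equation of radial Kepler motion, with the familiar cycloid solution

$$r=Rc^2,\qquad z=\tfrac Z2(\theta+\sin\theta\cos\theta),\qquad c\equiv\cos\theta,\quad|\theta|\le\tfrac\pi2, \tag{12}$$

where $Z^2=2\Lambda R^3/\ell$. The normalization $N=5\pi^2n_0R^2Z/16$ then gives Eq. (6), in agreement with the scaling for magnetic domains [12]. The laws $R\sim N^{1/4}$ and $L\sim N^{1/2}$ fitted in Refs. [5,6] are thus effective exponents over a finite range.

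With $F=0$, the quadratic form (10) is positive for every $s$ except a translation. A uniform cylinder of radius $R$, in contrast, has a Rayleigh-Plateau instability for $k_z<\sqrt2/Z$ according to Eq. (5). This answers the question of Ref. [6] at large $N$: the instability of the infinite filament does not occur in the droplet.

To find the frequencies, note that $F'=-Ap'$, with $p=\sigma/r-\kappa A''$. Setting $\zeta=z/Z$, the linearized equations are

$$Mn_0\omega^2s=\delta p',\qquad \delta A=-(As)',\qquad \delta p=-\frac{\kappa}{Z^2}\left(\partial_\zeta^2+2c^{-6}\right)\delta A .$$

With $\omega=\nu\sqrt\Lambda\,vR/Z^2$ they combine into

$$\nu^2\,\delta A=\partial_\zeta\,c^4\,\partial_\zeta\left(\partial_\zeta^2+2c^{-6}\right)\delta A . \tag{13}$$

The operator in Eq. (13) is equivalent to a perfect square. Let $\mathcal D=-c^{-2}(\partial_\theta^2+1)$. Using $\partial_\zeta=c^{-2}\partial_\theta$, direct differentiation gives

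$$\left(\partial_\zeta^2+2c^{-6}\right)(cw)=-\frac{\mathcal Dw}{c},\qquad \partial_\zeta\,c^4\,\partial_\zeta\frac uc=-c\,\mathcal Du \tag{14}$$

for any $w$ and $u$. Writing $\delta A=cw$ therefore turns Eq. (13) into

$$\mathcal D^2w=\nu^2w . \tag{15}$$

The boundary conditions follow from the flux and force at the tips. With $u=\mathcal Dw$,

$$As\propto c\,u_\theta+u\sin\theta,$$

$$\delta F=\kappa(A''\delta A-A'\delta A')-A\,\delta p\ \propto\ 4(w_\theta\sin\theta-cw)-c^3u .$$

Both vanish at $\theta=\pm\pi/2$ precisely when $u=w_\theta=0$ there.

For $\nu\ne0$, the functions $w\pm u/\nu$ are eigenfunctions of $\mathcal D$ with eigenvalues $\pm\nu$. Hence $w=C_+\mathcal M(\nu,\theta)+C_-\mathcal M(-\nu,\theta)$. Here $\mathcal M$ is the even or odd solution, according to the parity of the mode, of the Mathieu equation

$$\partial_\theta^2\mathcal M+(1+\nu\cos^2\theta)\,\mathcal M=0 . \tag{16}$$

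The tip conditions read $C_+\mathcal M(\nu)=C_-\mathcal M(-\nu)$ and $C_+\mathcal M_\theta(\nu)=-C_-\mathcal M_\theta(-\nu)$. They have a nonzero solution when

$$\partial_\theta\big[\mathcal M(\nu,\theta)\,\mathcal M(-\nu,\theta)\big]_{\theta=\pi/2}=0 . \tag{17}$$

The positive roots, for both parities, are the $\nu_j$. The WKB phase of Eq. (16) across the droplet is $2\sqrt\nu$, so $\nu_j\simeq(\pi j/2)^2$ at large $j$. The axial ladder is quadratic, which accounts for the missing linear phonon branch in Ref. [5].

For $m\ge1$ we take $P^2=r^2+2y(z)\cos m\varphi$, which preserves the area of each slice. The first term of Eq. (4) is then unchanged, and no expansion in $1/\Lambda$ is needed. Appendix B gives the Lagrangian

$$\frac{\pi Mn_0}{2m}\int dz\left\{\dot y^2-v^2\left[\left(y'-m\frac{r'}ry\right)^2+2m(m-1)\frac{(m+1)\ell-rr'^2}{r^3}\,y^2\right]\right\}. \tag{18}$$

It holds for any slender equilibrium profile $r(z)$. The profile (12) has $rr'^2\le2\ell/\Lambda$, so the droplet is stable in all these sectors as well.

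For $m=1$, the sideways displacement $\eta=y/r$ obeys $-v^2(r^2\eta')'=\omega^2r^2\eta$. The droplet is a string with wave speed $v$, whose restoring force comes entirely from the DDI. Putting $\eta=u/c$ and using Eq. (14), the bounded solutions satisfy the Whittaker-Hill problem

$$u_{\theta\theta}+(1+\beta^2\cos^4\theta)\,u=0,\qquad u(\pm\pi/2)=0, \tag{19}$$

with $\beta=\omega Z/v$. This gives Eq. (8). The $j=1$ mode is the scissors mode observed in Ref. [8], and the WKB phase $\pi\beta/2$ gives $\beta_j\simeq2j$ at large $j$.

For $m\ge2$, inserting Eq. (12) into Eq. (18) yields

$$\left(\frac{\omega Z}{v}\right)^2y=-\partial_\zeta^2y+\frac{B_m-2m-4m(m-1)\sin^2\theta}{\cos^6\theta}\,y,\qquad B_m=4\Lambda m(m^2-1). \tag{20}$$

Because $B_m$ is large, the modes localize at $|\zeta|\sim B_m^{-1/4}$, where $c^{-6}=1+3\zeta^2+O(\zeta^4)$. The oscillator levels are

$$(\omega Z/v)^2=B_m+(2j+1)\sqrt{3B_m}+O(1),$$

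and their square root is Eq. (9). Its first term equals Rayleigh's capillary frequency $\sqrt{m(m^2-1)\sigma/Mn_0R^3}$ for a jet [13]. The taper of the droplet produces the ladder above it, with a spacing $\sqrt3\,v/Z$ that is independent of $m$.

We can test Eq. (7) without assuming a sharp surface, a slender shape or any tip condition. In Appendix C we prove that, for any cylindrically symmetric self-bound ground state,

$$\omega_{01}^2\le\frac{6(E-\mu N)}{M\int d\mathbf x\,n\,(z^2+\rho^2/4)},\qquad\text{and}\qquad \omega_{01}=O\!\left(N^{-4/7}(\ln N)^{5/42}\right). \tag{21}$$

The second bound has the same power of $N$ as Eq. (7), and it excludes the $N^{-1/2}$ law. The first, evaluated on the profile (12), gives $\nu_1\le13.1$, about 13% above our value.

As an example, take $10^5$ $^{164}$Dy atoms with scattering length $80a_0$ and dipole length $130.8a_0$, using $\gamma_{\rm QF}$ from Ref. [5]. Then $\ell=1.49$ nm, $v=8.9$ mm/s, $R=0.53\,\mu$m, $Z=28\,\mu$m and $\Lambda=4.0$. The lowest nonzero $m=0,1,2$ frequencies are about 22, 145 and 530 Hz. Reference [6] quotes three numbers for this case:

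| Quantity | Leading-order theory | Ref. [6] |
|---|---|---|
| Central linear density ($\mu{\rm m}^{-1}$) | $3.6\times10^3$ | $4.2\times10^3$ |
| Aspect ratio | 42 | $\approx30$ |
| Largest unstable $k_z$ of the infinite filament ($\mu{\rm m}^{-1}$) | 0.05 | $\approx0.04$ |

The differences are comparable to the expansion parameters, $1/\Lambda\approx0.25$ and $\xi/R\approx0.3$. Similar errors should be expected in the frequencies at this atom number.

*Droplets in a trap*— We now add a harmonic trap with $\omega_\rho\lesssim\omega_z$, which includes the spherical case, and suppose that the droplet remains slender. The radial trap energy is then smaller than the axial one by $(R/L)^2$, and only $\frac12Mn_0\omega_z^2\int A(z+s)^2dz$ needs to be added to the axial energy. Equilibrium requires $F=-Mn_0\omega_z^2Q$, where $Q(z)=\int_z^\infty z_1A(z_1)\,dz_1$. By Eq. (10), the squared axial frequencies are the stationary values of

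$$\omega^2=\omega_z^2+\frac{\int dz\left[\kappa A^2s''^2+\left(\frac72\pi\sigma r+4Mn_0\omega_z^2Q\right)s'^2\right]}{Mn_0\int dz\,As^2}. \tag{22}$$

Constant $s$ is the Kohn mode. Every other mode has $\int As\,dz=0$. Using $(s_2-s_1)^2\le(z_2-z_1)\int_{z_1}^{z_2}s'^2dz$ and $\int zA\,dz=0$, we find

$$\int As^2dz=\frac{n_0}{N}\iint_{z_1<z_2}A_1A_2(s_2-s_1)^2\,dz_1dz_2\le\int Qs'^2dz .$$

Thus $\omega_{01}\ge\sqrt5\,\omega_z$ throughout the crossover from a free droplet to a trap-dominated one.

When the trap dominates surface tension, the equilibrium profile is $r=R_t(1-x^2)$ with $x=z/L_t$. Substitution in Eq. (11) and normalization give

$$\omega_z^2=\frac{24\Lambda v^2R_t^2}{L_t^4},\qquad N=\frac{16\pi}{15}n_0R_t^2L_t .$$

This regime requires $\Lambda\chi\gg1$, where $\chi=R_t^3/\ell L_t^2$. The mode equation becomes

$$\left(\frac{\omega^2}{\omega_z^2}-1\right)(1-x^2)^2s=\frac1{24}\partial_x^2\left[(1-x^2)^4\partial_x^2s\right]-\frac23\partial_x\left[(1-x^2)^3\partial_xs\right].$$

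The same operator occurs in the spreading of viscous films, where Bernoff and Witelski found its polynomial eigenfunctions [14]. After division by $(1-x^2)^2$, it is symmetric with that weight and does not raise the degree of a polynomial. Its eigenfunctions are therefore the Gegenbauer polynomials $C_j^{(5/2)}(x)$. Comparing leading coefficients gives

$$\omega_{0j}=\omega_z\sqrt{\frac{(j+1)(j+2)(j+3)(j+4)}{24}} . \tag{23}$$

The sequence $\omega_{0j}/\omega_z=1,\sqrt5,\sqrt{15},\sqrt{35},\dots$ is independent of $N$ and of all the couplings.

Stronger compression destabilizes the cross-section. The radial trap adds $m\omega_\rho^2$ to $\omega^2$, which is negligible beside $v^2/L_t^2$, so Eq. (18) still applies. Since $rr'^2\le\chi\ell$, all $m\ge1$ modes are stable for $\chi\le3$. For $m=2$, the trial function $y=r^2$ has potential energy proportional to

$$\int dz\,(3\ell r-r^2r'^2)=4\ell R_tL_t\left(1-\tfrac{16}{105}\chi\right).$$

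The instability threshold therefore satisfies

$$3\le\chi_c\le\frac{105}{16}. \tag{24}$$

Eliminating $R_t$ and $L_t$ gives $\omega_z\approx0.73(\Lambda\chi)^{5/7}\omega_{01}^{\rm free}$, where $\omega_{01}^{\rm free}$ is Eq. (7) at the same $N$. To leading order, the critical trap frequency thus lies between about $1.6\Lambda^{5/7}\omega_{01}^{\rm free}$ and $2.8\Lambda^{5/7}\omega_{01}^{\rm free}$. This is consistent with the known preference for several droplets under axial confinement [15], although a linear analysis does not determine the final state.

*Conclusions and outlook*— We have obtained the large-$N$ spectrum of surface modes of a self-bound dipolar droplet in every angular momentum sector. The three families have different restoring forces and different scaling laws. The theory gives parameter-free limits for the free droplet, such as $\omega_{02}/\omega_{01}\to2.28$ and $\omega_{12}/\omega_{11}\to1.7$, and the spectrum (23) in a trap.

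The expansion does not cover the evaporation threshold or modes near the continuum, and its corrections decay only logarithmically. Keeping the full kernel (4) would remove the logarithmic error at the cost of a one-dimensional integral equation. A direct comparison with BdG eigenvalues at larger $N$ remains to be made. In experiments, the $m=1$ ladder would measure $v$ and hence the liquid density, while the lowest $m=2$ mode would measure the surface tension.

*Appendix A: Evaluation of the constants*— Put $s_\theta=c^4f$ in Eq. (10) with $F=0$. One integration by parts gives the Rayleigh quotient

$$\nu^2=\frac{\int c^{10}(f_\theta^2+16f^2)\,d\theta}{\int c^6s^2\,d\theta},\qquad \int c^6s\,d\theta=0 .$$

The choice $f=1$ gives $\nu_1^2\le80640/(75\pi^2-143)$, or $\nu_1\lesssim11.62$. The choice $f=\sin\theta$ gives $\nu_2\lesssim26.7$.

The pairs $\{1,\,1-12\sin^2\theta\}$ and $\{\sin\theta,\,3\sin\theta-14\sin^3\theta\}$ diagonalize the numerator. With the numerator normalized to the identity, the denominators are

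$$10^{-3}\begin{pmatrix}7.406&0.457\\0.457&0.475\end{pmatrix},\qquad 10^{-3}\begin{pmatrix}1.402&0.190\\0.190&0.209\end{pmatrix}.$$

Their largest eigenvalues give $\nu_1\approx11.60$ and $\nu_2\approx26.4$.

For Eq. (19), $\beta^2=\int(u_\theta^2-u^2)d\theta\big/\int c^4u^2d\theta$. The basis $\{\sin2\theta,\sin4\theta,\sin6\theta\}$ gives

$$\det\left[\begin{pmatrix}3&0&0\\0&15&0\\0&0&35\end{pmatrix}-\frac{\beta^2}{16}\begin{pmatrix}5&4&1\\4&6&4\\1&4&6\end{pmatrix}\right]=0,$$

with lowest root $\beta_1\approx2.89$. The basis $\{\cos\theta,\cos3\theta,\cos5\theta,\cos7\theta\}$ similarly gives $\beta_0=0$ and $\beta_2\approx5.02$. These decimals are rounded Ritz upper bounds on the constants defined by Eqs. (17) and (19).

*Appendix B: Transverse Lagrangian*— Let $\alpha=y/r^2$ and $b=r'/r$. Then $q=rr'+y'\cos m\varphi$, and

$$h\equiv\ln(P/r)=\alpha\cos m\varphi-\alpha^2\cos^2m\varphi+O(\alpha^3).$$

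For two surface points separated by the angle $\Delta$, to second order,

$$\ln|\boldsymbol\rho_1-\boldsymbol\rho_2|=\ln r+\ln\left|2\sin\tfrac\Delta2\right|+\frac{h_1+h_2}{2}+\frac{(h_1-h_2)^2}{8\sin^2(\Delta/2)} .$$

We use the identities

$$\ln\left|2\sin\tfrac\Delta2\right|=-\sum_{l\ge1}\frac{\cos l\Delta}{l},\qquad\int_0^{2\pi}\frac{\sin^2(m\Delta/2)}{\sin^2(\Delta/2)}\,d\Delta=2\pi m .$$

The last three terms of the expansion then change $J$ by $-\pi^2y'^2/m$, $2\pi^2(byy'-b^2y^2)$ and $\pi^2mb^2y^2$, respectively. By Eq. (4),

$$\delta E_d=\frac{\pi Mn_0v^2}{2m}\int dz\left[(y'-mby)^2-2m(m-1)b^2y^2\right].$$

The perimeter $\int\sqrt{P^2+P_\varphi^2}\,d\varphi$ increases by $\pi(m^2-1)y^2/2r^3$. The flow is transverse to leading order, with velocity potential $(\dot y/m)(\rho/r)^m\cos m\varphi$ and energy $\pi Mn_0\dot y^2/2m$ per unit length. Combining these results with $\sigma=2Mn_0v^2\ell$ gives Eq. (18).

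*Appendix C: Proof of Eq. (21)*— Place the center of mass at the origin and apply the irrotational, volume-preserving deformation $z\to e^\tau z$, $\rho\to e^{-\tau/2}\rho$. It is orthogonal to the translations. The ratio of the cubic to the linear energy-weighted sum rule [16] for $z^2/2-\rho^2/4$ gives

$$\omega_{01}^2\le\frac{\partial_\tau^2E|_{\tau=0}}{M\int d\mathbf x\,n(z^2+\rho^2/4)} .$$

Under this deformation $\int W$ is unchanged, and $T\to e^\tau T_\perp+e^{-2\tau}T_z$. The kernel of $E_d$ becomes $K=k_z^2/(k_z^2+e^{3\tau}k_\perp^2)$, which obeys

$$\partial_\tau K=-3K(1-K),\qquad \partial_\tau^2K=9K(1-K)(1-2K)\le-3\,\partial_\tau K .$$

Stationarity gives $\partial_\tau E_d=2T_z-T_\perp$. Hence

$$\partial_\tau^2E\le T_\perp+4T_z+3(T_\perp-2T_z)\le4T .$$

Under $\psi(\mathbf x)\to\psi(\mathbf x/\lambda)$, $T$ scales as $\lambda$ and the rest of $E-\mu N$ as $\lambda^3$. Stationarity then gives $E-\mu N=2T/3$, which proves the first inequality. On the profile (12), $T$ is half the surface energy and $\langle z^2\rangle=Z^2(\pi^2/3-539/360)/16$, which gives the value 13.1 quoted above.

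For the second inequality let $\mathcal E=E-\mu_\infty N$, so that $T\le\mathcal E$ and $E_d\le\mathcal E$ by Eq. (1). Take the trial state

$$\psi=\sqrt{n_0}\,\min\left\{1,\ \frac{R_*}{\xi}\left(1-\sqrt{\rho^2/R_*^2+z^2/L_*^2}\right)_+\right\},$$

with $L_*/R_*=N^{1/7}(\ln N)^{3/7}$ and $R_*$ fixed by normalization. Its wall has volume at most $4\pi\xi R_*L_*$, so $T+\int W=O(R_*L_*)$.

The trial density is constant on similar spheroids. Rescaling $\mathbf k$ therefore gives, with $\varepsilon=R_*/L_*$,

$$E_d=\frac G2\int d\mathbf x\,n^2\int_0^1\frac{\varepsilon^2t^2\,dt}{\varepsilon^2t^2+1-t^2}=O\!\left(N\varepsilon^2\ln\varepsilon^{-1}\right).$$

The ground state thus has $\mathcal E=O(N^{5/7}(\ln N)^{1/7})$, as in the ellipsoid construction for magnetic domains [12].

Finally, let $D^2=\langle|\mathbf x|^2\rangle$ in the ground state. For $k\le1/D$ we have $|\tilde n|\ge N(1-k^2D^2/2)\ge N/2$, so that $\mathcal E\ge E_d\ge GN^2/144\pi^2D^3$. It follows that

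$$\omega_{01}^2\le\frac{16\,\mathcal E}{MND^2}=O\!\left(\mathcal E^{5/3}N^{-7/3}\right)=O\!\left(N^{-8/7}(\ln N)^{5/21}\right),$$

which completes the proof.

---

[1] M. Schmitt, M. Wenzel, F. Böttcher, I. Ferrier-Barbut, and T. Pfau, Nature **539**, 259 (2016).

[2] L. Chomaz *et al.*, Phys. Rev. X **6**, 041039 (2016).

[3] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[4] J. Mitsuhashi, K. Fujii, and M. Hongo, arXiv:2603.10304.

[5] D. Baillie, R. M. Wilson, and P. B. Blakie, Phys. Rev. Lett. **119**, 255302 (2017).

[6] S. Pal, D. Baillie, and P. B. Blakie, Phys. Rev. A **105**, 023308 (2022); arXiv:2111.06184.

[7] F. Wächtler and L. Santos, Phys. Rev. A **94**, 043618 (2016).

[8] I. Ferrier-Barbut *et al.*, Phys. Rev. Lett. **120**, 160402 (2018).

[9] P. B. Blakie, arXiv:2303.06894.

[10] X. Zhang, J. Liu, H. Xiao, X.-L. Chen, and Y. Zhang, arXiv:2606.29370.

[11] H. Knüpfer and C. B. Muratov, arXiv:1004.4292.

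[12] H. Knüpfer and D. Stantejsky, arXiv:2201.02384, and references therein.

[13] Lord Rayleigh, Proc. R. Soc. London **29**, 71 (1879).

[14] A. J. Bernoff and T. P. Witelski, Appl. Math. Lett. **15**, 599 (2002).

[15] D. Baillie and P. B. Blakie, Phys. Rev. Lett. **121**, 195301 (2018).

[16] L. Pitaevskii and S. Stringari, *Bose-Einstein Condensation and Superfluidity* (Oxford University Press, 2016).
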